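\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{main-thm}}

\newcommand{\bE}{\mathbf{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\begin{document}

\begin{abstract}
Harris (2019) showed that a maximum-weight matching in a hypergraph of rank $r$ and maximum degree $\Delta$ can be approximated to within a factor $O(r)$ in $\tilde O(r \log \Delta + \log^2 \Delta + \log^* n)$ deterministic LOCAL rounds, whatever the edge weights. We give a short proof of this theorem, with ratio $16r$ against the fractional optimum. The only result we quote is Linial's coloring algorithm.

We keep the gradual rounding step of Ghaffari \& Kuhn (2021) and Faour et al.\ (2023), and dispense with the subroutines around it. A single doubling rule takes the place of the distributed LP solver and of the reduction to bounded weights. The defective colorings that schedule the rounding come from the same conditional-expectation lemma as the rounding itself.
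\end{abstract}

\title[A short proof for distributed hypergraph matching]{A short proof of the distributed approximation theorem for maximum-weight hypergraph matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $H = (V,E)$ be a hypergraph on at most $n$ vertices, where each edge contains at most $r$ vertices and each vertex lies in at most $\Delta$ edges. Given weights $a: E \rightarrow [0,\infty)$, the \emph{Hypergraph Maximum Weight Matching (HMWM)} problem asks for a family $M$ of disjoint edges whose total weight $a(M)$ is as large as possible. We study it in Linial's LOCAL model \cite{lin92}.

Much of the interest in HMWM comes from graph problems, since the short augmenting paths of a graph can be treated as the edges of a hypergraph. Harris \cite{harris} obtained fast algorithms for weighted graph matching, edge coloring and edge orientation from the following theorem, which is the main result of his paper.

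\begin{theorem}[Simplified; Harris \cite{harris}]
\label{main-thm}
HMWM can be approximated deterministically to within a factor $O(r)$ in $\tilde O(r \log \Delta + \log^2 \Delta + \log^* n)$ rounds.\footnote{We write $\tilde O(y)$ for $O(y \polylog y)$.}
\end{theorem}

The full statement has three further features. The matching is compared with the best \emph{fractional} matching; the run-time does not depend on the weights; and the $\log^* n$ term disappears if a suitable coloring is supplied. We give a short proof which retains all three. The approximation ratio is $16 r$ and the run-time is $\tilde O(\log^2 (r \Delta)) + O(\log^* n)$. The randomized algorithm and the applications in \cite{harris} are not revisited here.

\subsection{Overview and outline}
Say that two edges \emph{conflict} if they intersect. Any edge set can be turned into a matching by removing the lighter edge of each conflict. This suggests measuring a vector $x \in [0,1]^E$ by its \emph{weight} and its \emph{cost},
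\begin{equation}
\label{ac-def}
a(x) = \sum_{e \in E} a(e) x(e), \qquad \qquad c(x) = \sum_{\text{conflicts } \{e,f\}} \min \{ a(e), a(f) \} \, x(e) x(f).
\end{equation}
We first find a fractional vector whose weight is large and well above its cost, and then round it.

Section~\ref{derand-sec} contains our one derandomization tool, the method of conditional expectations carried out one color class at a time. It is fast when there are few colors.

In Section~\ref{color-sec}, we use this tool to reduce the number of colors, while allowing a small fraction of the conflicts to become monochromatic. We write each color as a bit-string, cut it into short blocks, remove one bit from every block in parallel, and repeat.

In Section~\ref{round-sec}, we use the tool again to round $x$. In each of $O(\log (r\Delta))$ stages, every fractional entry is either doubled or set to zero.

In Section~\ref{frac-sec}, we find the starting vector and prove Theorem~\ref{main-thm}. Every edge begins with a tiny value, and doubles it until a weighted sum over its neighborhood reaches the edge's own weight. As each edge measures this sum on its own scale, the range of the weights plays no role.

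\subsection{Comparison with related work}
The proof in \cite{harris} computes a nearly optimal fractional matching with the LP solver of Kuhn, Moscibroda \& Wattenhofer \cite{kmw}. The run-time of that solver depends on the ratio $W$ between the largest and smallest weights, so the edges are split into weight classes and the solutions for the classes are then merged. The rounding uses pessimistic estimators of high degree, together with balanced edge colorings that need a derandomization of their own.

The closest earlier work is that of Faour, Ghaffari, Grunau, Kuhn \& Rozho\v{n} \cite{fggkr}. Building on Ghaffari \& Kuhn \cite{gk}, they showed that the quadratic objective (\ref{ac-def}) suffices for the rounding. Their matching algorithm has a better constant than ours, but its run-time depends on $W$. The shortest route to Theorem~\ref{main-thm} that we know from the literature therefore combines \cite{fggkr} with \cite[Section 6]{harris}. It has five parts:
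\begin{enumerate}
\item the LP solver of \cite{kmw};
\item the splitting and merging of weight classes;
\item the weighted defective coloring of \cite{kuhn, ks}, which iterates over families of functions with few pairwise agreements;
\item a second color reduction, adapted from \cite{beg}, which works modulo a prime;
\item the gradual rounding itself.
\end{enumerate}
Here parts (1) and (2) are replaced by Lemma~\ref{doubling-lem}, and parts (3) and (4) by Lemma~\ref{color-lem}. These two proofs are our contribution, and each takes about half a page. Part (5) is due to \cite{gk, fggkr}, including the objective function and the slowly decreasing multiplier on the cost; Section~\ref{round-sec} proves the case we need. We claim no improvement in speed, since the combined route takes $O(\log^2(r \Delta) + \log^* n)$ rounds.

Both lemmas have antecedents. Doubling is the standard way to find a large \emph{unweighted} fractional matching \cite{fischer, fgk}. Our weighted rule does not produce a fractional matching at all, and this is harmless because the rounding only needs a bound on the total cost. In Lemma~\ref{color-lem}, the greedy recoloring of a single block appears in \cite{gk}, the repeated halving of small palettes in parallel recalls Kuhn \& Wattenhofer \cite{kw}, and the use of the first position where two strings differ goes back to Cole \& Vishkin \cite{cv}.

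For graphs, there are recent algorithms of Ghaffari \& Grunau \cite{gg}, with a $\tilde O(\log^{3/2} \Delta)$ dependence on the degree, and of Bourreau \& Brandt \cite{bb}, taking $O(\log n)$ rounds in the unweighted case. Their results are stated for $r = 2$.

\subsection{Notation and conventions}
Edges are non-empty and may be repeated; two copies of an edge count as distinct edges which intersect. We assume $r, \Delta \geq 2$, which loses nothing: $r$ is only an upper bound, and for $\Delta = 1$ the set $E$ is itself a matching. Logarithms are to base $2$, and $[[\mathcal P]]$ is the indicator of a predicate $\mathcal P$.

We let $P$ denote the set of conflicts, that is, of unordered pairs of distinct intersecting edges. We let $N[e]$ denote the set of edges meeting $e$, including $e$ itself, so that $|N[e]| \leq r \Delta$. We put
$$
c(e,f) = \min \{ a(e), a(f) \}
$$
and define $a(x)$ and $c(x)$ by Eq.~(\ref{ac-def}). A \emph{fractional matching} is a vector $h \in [0,1]^E$ with $\sum_{e \ni v} h(e) \leq 1$ at each vertex $v$, and $a^*(H)$ is the largest weight $a(h)$ of such a vector.

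All our colorings are colorings of $E$. A coloring is \emph{proper} if no conflict is monochromatic, and \emph{good} if it is proper and its colors come from a known palette of size $\poly(r, \Delta)$. A good coloring in the sense of \cite{harris} restricts to one in our sense.

\subsection{The LOCAL model}
As in \cite{harris}, the network is the incidence graph of $H$, with a processor for each vertex and each edge. The processors have distinct identifiers of $O(\log (n \Delta))$ bits and know the bounds $n, r, \Delta$, and each edge knows its weight. Rounds are synchronous, and neither messages nor local computations are limited in size. Conflicting edges can exchange messages in two rounds, so we describe all algorithms as if run by the edges.

We use the following theorem only to obtain a good coloring when none is supplied.

\begin{theorem}[Linial \cite{lin92}]
\label{linial-thm}
In a graph of maximum degree at most $D$ whose nodes have distinct identifiers in $\{1, \dots, K\}$, a proper vertex coloring with $O(D^2)$ colors can be found deterministically in $O(\log^* K)$ rounds.
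\end{theorem}

\section{Derandomization via edge coloring}
\label{derand-sec}

The next lemma is a standard form of the method of conditional expectations; compare \cite{ghk, harris, gk}.

\begin{lemma}
\label{derand-lem}
Let $Q \subseteq P$, and let $\chi: E \rightarrow \{1, \dots, k\}$ be a coloring under which no conflict of $Q$ is monochromatic. Let $(Z_e)_{e \in E}$ be independent random variables with finite supports, and let
$$
F(z) = \sum_{e \in E} F_e(z_e) + \sum_{\{e,f\} \in Q} F_{e,f}(z_e, z_f).
$$
Suppose each edge $e$ knows its color, the distribution of $Z_e$, and the terms of $F$ involving $z_e$. Then there is a deterministic $O(k)$-round algorithm in which each edge $e$ chooses a value $z_e$ in the support of $Z_e$, such that $F(z) \leq \bE[F(Z)]$.
\end{lemma}
\begin{proof}
In stage $i = 1, \dots, k$, the edges of color $i$ fix their values. Condition on the values fixed in earlier stages. No term of $F$ involves two edges of color $i$. Hence the conditional expectation of $F$, as a function of the values at these edges, is a constant plus $\sum_{\chi(e) = i} G_e(z_e)$, where
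$$
G_e(y) = F_e(y) + \sum_{\substack{\{e,f\} \in Q \\ \chi(f) < i}} F_{e,f}(y, z_f) + \sum_{\substack{\{e,f\} \in Q \\ \chi(f) > i}} \bE[ F_{e,f}(y, Z_f) ].
$$
Edge $e$ learns $G_e$ from its neighbors in $O(1)$ rounds, and takes $z_e$ to minimize it over the support of $Z_e$. Then $G_e(z_e) \leq \bE[G_e(Z_e)]$, so the conditional expectation of $F$ does not increase. It starts at $\bE[F(Z)]$ and ends at $F(z)$.
\end{proof}

\section{Defective coloring by shortening the colors}
\label{color-sec}

A good coloring has too many colors to be used directly in Lemma~\ref{derand-lem}. However, a short block of the bits of a color takes few values, and it properly colors those conflicts whose colors differ in that block. This lets us apply the lemma to all the blocks at once.

\begin{lemma}
\label{color-lem}
Suppose we have a proper coloring by strings of $b \geq 2$ bits, and each conflict $\{e,f\}$ has a weight $w(e,f) \geq 0$ known to $e$ and $f$. There is a deterministic $O(b \log^4 b)$-round algorithm to find a coloring with $O(b \log^2 b)$ colors whose monochromatic conflicts have total weight at most $w(P)/b$.
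\end{lemma}
\begin{proof}
Let $m$ be the least positive integer with $2^m \geq 4 m^2 b$. By minimality $2^m < 8 m^2 b$, so $m = O(\log b)$ and $2^m = O(b \log^2 b)$. We repeat the following step as long as the common length $\ell$ of the strings is at least $m$.

Cut each string into $j = \lfloor \ell/m \rfloor$ blocks of $m$ bits, followed by a remainder. For $i = 1, \dots, j$, let $Q_i$ be the set of conflicts whose two strings first differ in block $i$. Block $i$ is a coloring with $2^m$ colors under which no conflict of $Q_i$ is monochromatic. Apply Lemma~\ref{derand-lem} to this coloring, with each $Z_e$ uniform on $\{0,1\}^{m-1}$ and with
$$
F(z) = \sum_{\{e,f\} \in Q_i} w(e,f) \, [[ z_e = z_f ]], \qquad \text{so that} \qquad \bE[F(Z)] = 2^{1-m} w(Q_i).
$$
Each edge $e$ replaces its $i^{\text{th}}$ block by $z_e$. We do this for all $i$ in parallel and leave the remainder unchanged. The step takes $O(2^m)$ rounds.

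If a conflict becomes monochromatic during the step, then its remainders were already equal, so it lies in some $Q_i$ and is counted by the corresponding $F(z)$. The sets $Q_i$ are disjoint. Hence these conflicts have total weight at most $2^{1-m} w(P)$.

The step removes $j \geq \ell/(2m)$ bits from each string. Since $b (1 - \frac{1}{2m})^{2m^2} \leq b \exp(-m) < 1$, there are at most $2 m^2$ steps, which take $O(m^2 2^m) = O(b \log^4 b)$ rounds in all. The final strings have fewer than $m$ bits, so there are fewer than $2^m$ colors. As the initial coloring was proper, the monochromatic conflicts at the end have weight at most $2 m^2 \cdot 2^{1-m} w(P) \leq w(P)/b$.
\end{proof}

\section{Rounding a fractional vector}
\label{round-sec}

Call a vector $x$ \emph{$t$-dyadic} if all its entries lie in $\{0\} \cup \{1, \tfrac12, \dots, 2^{-t} \}$. The goal of this section is the following result, whose proof follows \cite{gk, fggkr}.

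\begin{theorem}
\label{round-thm}
Let $x$ be a $t$-dyadic vector with $t \geq 1$, and suppose we have a proper coloring by strings of $b \geq 8t$ bits. There is a deterministic $O(t b \log^4 b)$-round algorithm to find a matching $M$ with $a(M) \geq a(x) - 2 c(x)$.
\end{theorem}

We use the potential functions $\Phi_{\lambda}(x) = a(x) - \lambda c(x)$. Each stage of the rounding makes a small error, which is paid for by lowering $\lambda$.

\begin{lemma}
\label{stage-lem}
Let $x$ be $t$-dyadic with $t \geq 1$, let $\lambda \in [0,2]$, and suppose we have a proper coloring by strings of $b \geq 2$ bits. There is a deterministic $O(b \log^4 b)$-round algorithm to find a $(t-1)$-dyadic vector $x'$ with $\Phi_{\lambda}(x') \geq \Phi_{\lambda + 8/b}(x)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{color-lem} with $w(e,f) = c(e,f) x(e) x(f)$, so that $w(P) = c(x)$. Let $\chi$ be the resulting coloring, and let $Q$ be the set of conflicts which are not monochromatic under $\chi$. Write $c_Q$ for the part of the sum defining $c$ that comes from $Q$.

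If $x(e) = 1$, let $Z_e = 1$. Otherwise, let $Z_e$ be $0$ or $2 x(e)$ with equal probability, independently over the edges. Then $\bE[a(Z)] = a(x)$ and $\bE[c_Q(Z)] = c_Q(x) \leq c(x)$. Applying Lemma~\ref{derand-lem} with the coloring $\chi$ and $F = \lambda c_Q - a$, we get in $O(b \log^2 b)$ rounds a $(t-1)$-dyadic vector $x'$ with
$$
a(x') - \lambda c_Q(x') \geq a(x) - \lambda c(x).
$$
Since $x'(e) \leq 2 x(e)$ for every $e$, the remaining conflicts satisfy
$$
c(x') - c_Q(x') \leq 4 w(P \setminus Q) \leq 4 c(x)/b.
$$
Together these give $\Phi_{\lambda}(x') \geq a(x) - (\lambda + 4 \lambda/b) c(x) \geq \Phi_{\lambda + 8/b}(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{round-thm}]
Let $\lambda_i = 2 - 8i/b$, which lies in $[1,2]$ for $0 \leq i \leq t$. Put $x_0 = x$, and for $i = 1, \dots, t$ obtain $x_i$ from $x_{i-1}$ by Lemma~\ref{stage-lem} with $\lambda = \lambda_i$. Every stage starts from the given proper coloring. We have $\Phi_{\lambda_i}(x_i) \geq \Phi_{\lambda_{i-1}}(x_{i-1})$ for each $i$, and so
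$$
\Phi_1(x_t) \geq \Phi_{\lambda_t}(x_t) \geq \Phi_2(x).
$$

The vector $x_t$ is $0$-dyadic, so it is the indicator of an edge set $S$. For all conflicts within $S$ simultaneously, remove the lighter edge, breaking ties by the proper coloring. What remains is a matching $M$. A conflict $\{e,f\}$ removes an edge of weight $c(e,f)$, so $a(M) \geq a(x_t) - c(x_t) = \Phi_1(x_t) \geq a(x) - 2 c(x)$.
\end{proof}

\section{Finding the fractional vector}
\label{frac-sec}

It remains to supply the input for Theorem~\ref{round-thm}. This step needs no coloring.

\begin{lemma}
\label{doubling-lem}
Let $s = \lceil \log (r \Delta) \rceil$. There is a deterministic $O(s)$-round algorithm to find an $s$-dyadic vector $x$ with
$$
a(x) \geq a^*(H)/r \qquad \text{and} \qquad c(x) \leq 2 a(x).
$$
\end{lemma}
\begin{proof}
Start with $x(e) = 2^{-s}$ for every edge, and define the \emph{load} of $e$ to be
$$
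L(e) = \sum_{f \in N[e]} c(e,f) x(f).
$$
In each of $s$ steps, all edges $e$ with $L(e) < a(e)$ simultaneously double $x(e)$. This is the whole algorithm. From now on $x$ denotes the final vector, and $L_i$ denotes the loads after $i$ steps.

We have $L_{i-1}(e) \leq L_i(e) \leq 2 L_{i-1}(e)$. In particular, an edge which skips one step skips all later ones. So $e$ doubles in exactly the first $\tau(e)$ steps, for some $\tau(e) \in \{0, \dots, s\}$, and $x(e) = 2^{\tau(e) - s}$. We claim that
\begin{equation}
\label{load-eqn}
a(e) \leq L_{\tau(e)}(e) \leq 2 a(e).
\end{equation}
If $\tau(e) < s$, the lower bound holds because $e$ skips step $\tau(e)+1$. If $\tau(e) = s$, it holds because the term $f = e$ contributes $a(e)$ to the load. If $\tau(e) > 0$, the upper bound holds because $L_{\tau(e)-1}(e) < a(e)$. If $\tau(e) = 0$, it holds because $L_0(e) \leq r \Delta \cdot 2^{-s} a(e) \leq a(e)$.

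The lower bound in Eq.~(\ref{load-eqn}) gives $a(e) \leq L_s(e) \leq \sum_{f \in N[e]} a(f) x(f)$. Hence any fractional matching $h$ satisfies
$$
a(h) \leq \sum_{e \in E} h(e) \sum_{f \in N[e]} a(f) x(f) = \sum_{f \in E} a(f) x(f) \sum_{e \in N[f]} h(e) \leq r \, a(x),
$$
since each of the at most $r$ vertices of $f$ contributes at most $1$ to the last inner sum.

To bound the cost, charge each conflict to an edge of it which stops doubling last. If $\tau(f) \leq \tau(e)$, then $f$ already has its final value after $\tau(e)$ steps. So the upper bound in Eq.~(\ref{load-eqn}) gives
\[
c(x) \leq \sum_{e \in E} x(e) \sum_{\substack{f \in N[e] \\ \tau(f) \leq \tau(e)}} c(e,f) x(f) \leq \sum_{e \in E} x(e) L_{\tau(e)}(e) \leq 2 a(x). \qedhere
\]
\end{proof}

We can now state and prove the main theorem in full.

\begin{mainthm}
Let $H$ have a good coloring and arbitrary weights $a: E \rightarrow [0,\infty)$. A matching $M$ with $a(M) \geq a^*(H)/(16 r)$ can be found deterministically in
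$$
O \bigl( \log^2 (r \Delta) \, (\log \log (r \Delta))^4 \bigr) \leq \tilde O(r \log \Delta + \log^2 \Delta)
$$
rounds. If no coloring is supplied, $O(\log^* n)$ further rounds suffice.
\end{mainthm}
\begin{proof}
Let $x$ and $s$ be as in Lemma~\ref{doubling-lem}, and put $t = s+3$, so that $x/8$ is $t$-dyadic. Write the colors as strings of $b$ bits, padding them so that $8t \leq b = O(\log (r \Delta))$. Theorem~\ref{round-thm}, applied to $x/8$, gives a matching with
$$
a(M) \geq \frac{a(x)}{8} - \frac{2 c(x)}{64} \geq \frac{a(x)}{16} \geq \frac{a^*(H)}{16 r}.
$$
The run-time is $O(s + t b \log^4 b)$. This gives the stated bounds, since $\log^2(r \Delta) = O(r + \log^2 \Delta)$.

If no coloring is supplied, apply Theorem~\ref{linial-thm} to the graph $(E,P)$, whose maximum degree is below $r \Delta$. This yields a good coloring in $O(\log^* n + \log^* \Delta)$ rounds, and the second term is absorbed by the bound above.
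\end{proof}

\textbf{Remark.} The factor $(\log \log (r\Delta))^4$ comes only from Lemma~\ref{color-lem}. The algorithm of \cite[Lemma 2.3]{gk} achieves the same bound $w(P)/b$ with $O(b)$ colors in $O(b)$ rounds. Substituting it gives a run-time of $O(\log^2 (r \Delta) + \log^* n)$, at the price of a longer proof.

\begin{thebibliography}{99}

\bibitem{beg}
L.~Barenboim, M.~Elkin, and U.~Goldenberg.
Locally-iterative distributed $(\Delta+1)$-coloring below Szegedy--Vishwanathan barrier, and applications to self-stabilization and to restricted-bandwidth models.
In \emph{Proc. PODC}, 2018.

\bibitem{bb}
Y.~Bourreau and S.~Brandt.
Logarithmic-time deterministic distributed maximum matching approximation.
arXiv:2612.31829, 2026.

\bibitem{cv}
R.~Cole and U.~Vishkin.
Deterministic coin tossing with applications to optimal parallel list ranking.
\emph{Information and Control}, 70(1):32--53, 1986.

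\bibitem{fggkr}
S.~Faour, M.~Ghaffari, C.~Grunau, F.~Kuhn, and V.~Rozho\v{n}.
Local distributed rounding: generalized to MIS, matching, set cover, and beyond.
In \emph{Proc. SODA}, 2023. arXiv:2209.11651.

\bibitem{fischer}
M.~Fischer.
Improved deterministic distributed matching via rounding.
In \emph{Proc. DISC}, 2017. arXiv:1703.00900.

\bibitem{fgk}
M.~Fischer, M.~Ghaffari, and F.~Kuhn.
Deterministic distributed edge-coloring via hypergraph maximal matching.
In \emph{Proc. FOCS}, 2017. arXiv:1704.02767.

\bibitem{gg}
M.~Ghaffari and C.~Grunau.
Faster deterministic distributed matching: breaking the log-squared barrier.
arXiv:2612.31570, 2026.

\bibitem{ghk}
M.~Ghaffari, D.~G. Harris, and F.~Kuhn.
On derandomizing local distributed algorithms.
In \emph{Proc. FOCS}, 2018. arXiv:1711.02194.

\bibitem{gk}
M.~Ghaffari and F.~Kuhn.
Deterministic distributed vertex coloring: simpler, faster, and without network decomposition.
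In \emph{Proc. FOCS}, 2021. arXiv:2011.04511.

\bibitem{harris}
D.~G. Harris.
Distributed local approximation algorithms for maximum matching in graphs and hypergraphs.
In \emph{Proc. FOCS}, 2019. Extended version: arXiv:1807.07645.

\bibitem{ks}
K.~Kawarabayashi and G.~Schwartzman.
Adapting local sequential algorithms to the distributed setting.
In \emph{Proc. DISC}, 2018. arXiv:1711.10155.

\bibitem{kuhn}
F.~Kuhn.
Weak graph colorings: distributed algorithms and applications.
In \emph{Proc. SPAA}, 2009.

\bibitem{kmw}
F.~Kuhn, T.~Moscibroda, and R.~Wattenhofer.
The price of being near-sighted.
In \emph{Proc. SODA}, 2006.

\bibitem{kw}
F.~Kuhn and R.~Wattenhofer.
On the complexity of distributed graph coloring.
In \emph{Proc. PODC}, 2006.

\bibitem{lin92}
N.~Linial.
Locality in distributed graph algorithms.
\emph{SIAM Journal on Computing}, 21(1):193--201, 1992.

\end{thebibliography}

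\end{document}
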